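# Almost periodic divisors and Gaussian averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Favorov's theorem: an almost periodic divisor in a tube domain with convex base is the divisor of a holomorphic almost periodic function if and only if its Chern class in $H^2(K,\mathbb Z)$ vanishes, where $K$ is the Bohr compactification of $\mathbb R^m$. The proof also covers spectra in a prescribed group. The required function is obtained as a geometric mean of shifts with a complex Gaussian weight.

---

The question of which divisors belong to holomorphic almost periodic functions goes back to M. G. Krejn and B. Ja. Levin [KL]. Such a divisor is almost periodic in the sense of distributions (L. I. Ronkin [R]), but this condition is not sufficient (H. Tornehave [T]). In a strip, it characterizes the divisors of holomorphic functions with almost periodic modulus [FRR]. The complete answer is due to S. Ju. Favorov, in [F1] for a strip and in [F2] for a tube domain. An almost periodic divisor generates a line bundle over Bohr's compact set $K$, and the first Chern class of this bundle is the only obstruction.

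The proof in [F2] follows the classical solution of the Second Cousin Problem. Local equations on $K\times\Omega$, where $\Omega$ is the base of the tube, come from a Weierstrass preparation argument with parameters. The $\bar\partial$-problem is solved on smaller tubes by a Berndtsson–Andersson formula [BA] and a passage to the limit from bounded domains. The resulting sections are joined by an infinite product, using a structure theorem for almost periodic functions without zeros. A. Brudnyi and D. Kinzebulatov [BK] treat divisors in a much wider setting, by means of their analogues of Cartan's Theorems A and B.

Our proof needs none of these tools, and it does not use the classical Cousin theorem. We first find functions $f_\tau$, $\tau\in K$, on the whole tube that define the shifts of the divisor and their limits, without asking them to be compatible with shifts. Each $f_\tau$ is determined up to a constant of modulus one, and the Chern class is the obstruction to choosing these constants continuously. Once they are so chosen, the required function is the geometric mean of the functions $f_{\tau+t}(z-t)$, $t\in\mathbb R^m$, with the weight $e^{-\pi(z-t)^2}$.

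Several ingredients are borrowed. The truncated Newton potential and the reduction of the $\partial\bar\partial$-problem to the $\bar\partial$-problem come from P. Lelong [Le] and H. Skoda [Sk]. Integrating a partial Fourier transform from a point that depends on the frequency is familiar from the work of F. Treves [Tr]. Averaging a cocycle is a classical device. So is the complex Gaussian kernel (cf. [BT]), and a Gaussian factor also occurs in the kernel of [F2]. The definition of the bundle and the division argument of Proposition 1.1 are essentially those of [F2]. Everything we need from these works is proved below.

Section 1 fixes the notation. In Section 2 we construct a potential of the divisor, and in Section 3 we obtain the line bundle from it. Section 4 contains the averaging and the main theorem.

## 1. Definitions and preliminary facts

Let $\Omega\subset\mathbb R^m$ be a convex domain, bounded or not. For $L\subset\mathbb R^m$ put $T_L=\{z=x+iy:\ x\in\mathbb R^m,\ y\in L\}$, and let $T=T_\Omega$. We may assume that $0\in\Omega$. We write $z^2=\sum z_k^2$, $\partial_k=\partial/\partial z_k$, $\bar\partial_k=\partial/\partial\bar z_k$, and $S_tf(z)=f(z+t)$ for $t\in\mathbb R^m$. The space $H(D)$ of holomorphic functions on a domain $D$ carries the topology of locally uniform convergence.

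Fix an additive subgroup $\Gamma\subset\mathbb R^m$. Let $K$ be the closure of the image of the map $j:t\mapsto(e^{i\langle t,\lambda\rangle})_{\lambda\in\Gamma}$ in the product of circles. For $\Gamma=\mathbb R^m$ this is the Bohr compactification. We write $\tau+t$ for the product $\tau\cdot jt$. Every orbit $\tau+\mathbb R^m$ is dense in $K$. A family $F_\tau$, $\tau\in K$, is *equivariant* if $F_{\tau+t}=S_tF_\tau$. All $O$-estimates on $K\times T$ are uniform in $\tau\in K$, in $x\in\mathbb R^m$, and in $y$ from any compact subset of $\Omega$.

Apart from textbook analysis, we use two classical results.

**(I)** A function on $\mathbb R^m$ is almost periodic with spectrum in $\Gamma$ iff it equals $\phi\circ j$ for some $\phi\in C(K)$. This is Bohr's approximation theorem; see [Lo].

**(II)** The first Chern class is an isomorphism from the group of classes of complex line bundles over $K$ onto the Čech group $H^2(K,\mathbb Z)$; see [H].

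The class $APH(T,\Gamma)$ consists of the $F\in H(T)$ with spectrum in $\Gamma$ whose shifts are relatively compact for uniform convergence on every $T_L$, $L\subset\Omega$ compact. We have
$$F\in APH(T,\Gamma)\iff F=F_{j0}\ \text{ for a continuous equivariant family } F_\tau\in H(T).\tag{1}$$
Indeed, given $F$, extend each function $t\mapsto F(z+t)$ to $K$ by (I). Since the shifts of $F$ form a normal family, this gives a continuous map $K\to H(T)$. Conversely, $S_tF(x+iy)=F_{jt+x}(iy)$, and the function $F_\tau(iy)$ is uniformly continuous on $K\times L$.

Let $d$ be a divisor in $T$, with local holomorphic equations $g\not\equiv0$. Up to a constant factor, its current of integration is
$$\theta=i\partial\bar\partial\log|g|=i\sum\theta_{kl}\,dz_k\wedge d\bar z_l .$$
The measure $\sigma=4\sum\theta_{kk}=\Delta\log|g|$ is positive, and $|\theta_{kl}|\le\sigma$. The divisor is *almost periodic with spectrum in $\Gamma$* if the functions $t\mapsto(S_t\theta_{kl},\phi)$ are such for all test functions $\phi$. From now on $d$ is a divisor of this kind.

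The measures $S_t\sigma$ then have uniformly bounded mass on each compact set. Hence (I) extends $S_t\theta$ to a weakly continuous equivariant family of currents $\theta_\tau$ with measure coefficients, $\theta_{jt}=S_t\theta$. By continuity, $\theta_\tau$ is real and closed, and the corresponding measure $\sigma_\tau$ satisfies
$$\sigma_\tau\ge0,\qquad \Delta\theta_{\tau,kl}=\partial_k\bar\partial_l\sigma_\tau .\tag{2}$$

We will use the following consequence of the Banach–Steinhaus theorem. If a weakly continuous family of distributions, indexed by $K$, is applied to a test function depending smoothly on a parameter $z$, then the result and all its $z$-derivatives are continuous in $(\tau,z)$.

**Proposition 1.1.** *Let $X$ be a topological space, $D\subset\mathbb C^m$ a domain, and $f,g:X\to H(D)\setminus\{0\}$ continuous maps. If $f_\tau$ and $g_\tau$ have the same divisor for a dense set of $\tau$, then this holds for all $\tau$, and $f_\tau/g_\tau$ is continuous on $X\times D$.*

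□ Given $(\tau_0,z_0)$, take a disc $\{z_0+\lambda\nu:|\lambda|\le1\}\subset D$ on whose boundary $g_{\tau_0}\neq0$. Near $(\tau_0,z_0)$ the function
$$q_\tau(z)=\frac1{2\pi}\int_0^{2\pi}\frac{f_\tau}{g_\tau}(z+e^{is}\nu)\,ds$$
is continuous, and holomorphic in $z$. By the mean value theorem, $f_\tau=q_\tau g_\tau$ for $\tau$ in the dense set, hence for all $\tau$ near $\tau_0$. Exchanging $f$ and $g$ shows that $q_\tau$ has no zeros. ■

## 2. The $\bar\partial$-problem and the potential of a divisor

We only need a solution of the $\bar\partial$-problem with Gaussian growth in $x$. It need not be bounded or equivariant, and this is why one formula works in the whole tube.

**Proposition 2.1.** *Let $a_\tau=\sum a_{\tau,l}\,d\bar z_l$ be smooth $\bar\partial$-closed forms on $T$. Suppose that the coefficients and each of their derivatives are continuous on $K\times T$ and are $O(1+|x|)$. Then there are $b_\tau\in C^1(T)$ with $\bar\partial b_\tau=a_\tau$ such that $b_\tau$ and $\nabla b_\tau$ are continuous on $K\times T$ and are $O(e^{2|x|^2})$.*

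□ Put
$$A_l(\tau,\xi,y)=\int_{\mathbb R^m}e^{-z^2}a_{\tau,l}(z)\,e^{-i\langle x,\xi\rangle}dx,\qquad A=(A_1,\dots,A_m).$$
This function is continuous, smooth in $y$, and decreases faster than any power of $|\xi|$, uniformly in $\tau$ and locally uniformly in $y$. The Fourier transform turns $\bar\partial_l$ into $\frac i2(\xi_l+\partial/\partial y_l)$. Since $e^{-z^2}a_\tau$ is $\bar\partial$-closed, the form $e^{\langle y,\xi\rangle}\sum A_l\,dy_l$ is closed on $\Omega$. So, for any choice of points $p(\xi)\in\Omega$, the integral over a segment
$$q(\tau,\xi,y)=-2i\int_{[p(\xi),\,y]}e^{\langle\eta-y,\xi\rangle}\sum_lA_l(\tau,\xi,\eta)\,d\eta_l$$
satisfies
$$\tfrac i2(\xi_l+\partial/\partial y_l)\,q=A_l .\tag{3}$$

Take compact convex polytopes $L_1\subset L_2\subset\dots\subset\Omega$ whose interiors cover $\Omega$. Take $1\le R_1<R_2<\dots$ tending to infinity such that
$$\operatorname{diam}L_n\cdot|A(\tau,\xi,\eta)|\le|\xi|^{-m-2}\qquad(\tau\in K,\ \eta\in L_n,\ |\xi|\ge R_n).$$
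For $R_n\le|\xi|<R_{n+1}$, let $p(\xi)$ be the first vertex of $L_n$, in a fixed order, at which $\langle\,\cdot\,,\xi\rangle$ attains its minimum over $L_n$. For $|\xi|<R_1$ let $p(\xi)=0$.

Suppose $y\in L_k$ and $|\xi|\ge R_k$. Then $R_n\le|\xi|<R_{n+1}$ for some $n\ge k$. The segment $[p(\xi),y]$ lies in $L_n$, and $\langle\eta-y,\xi\rangle\le0$ on it. Therefore $|q|\le2|\xi|^{-m-2}$, and (3) gives $|\nabla_yq|\le C_k|\xi|^{-m-1}$. On each bounded set of $\xi$, the measurable function $p$ takes finitely many values, so there $q$ and $\nabla_yq$ are bounded and equicontinuous in $(\tau,y)\in K\times L_k$.

It follows that
$$w_\tau(z)=(2\pi)^{-m}\int_{\mathbb R^m}q(\tau,\xi,y)\,e^{i\langle x,\xi\rangle}d\xi$$
and $\nabla w_\tau$ are continuous on $K\times T$ and are $O(1)$. By (3) and Fourier inversion, $\bar\partial w_\tau=e^{-z^2}a_\tau$. Take $b_\tau=e^{z^2}w_\tau$. ■

**Proposition 2.2.** *There are real functions $u_\tau=U_\tau+v_\tau\in L^1_{\rm loc}(T)$ with $i\partial\bar\partial u_\tau=\theta_\tau$ such that*

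*a) $U_\tau\le0$, and the family $U_\tau$ is equivariant and weakly continuous;*

*b) $v_\tau$ and $\nabla v_\tau$ are continuous on $K\times T$ and are $O(e^{2|x|^2})$.*

□ Let $N$ be the standard fundamental solution of $\Delta$ in $\mathbb C^m$; it is negative in the unit ball. Take a smooth function $\chi\ge0$ on $[0,\infty)$ that equals $1$ near $0$ and vanishes on $[1,\infty)$. Take a smooth function $\delta$ on $\Omega$ with $0<\delta(y)<\min\{1,\operatorname{dist}(y,\partial\Omega)\}$. Put
$$U_\tau(z)=\int\chi\big(|z-\zeta|/\delta(y)\big)\,N(z-\zeta)\,d\sigma_\tau(\zeta).$$
This family is nonpositive and equivariant.

Fix a ball $B\Subset T$ and $\psi\in C_0^\infty(T)$ with $\psi=1$ on $B$. For $z\in B$, the difference $U_\tau-N*(\psi\sigma_\tau)$ is the integral against $\sigma_\tau$ of the kernel
$$\big[\chi(|z-\zeta|/\delta(y))-\psi(\zeta)\big]N(z-\zeta).$$
This kernel vanishes near $z=\zeta$ and for $\zeta$ outside a fixed compact subset of $T$, so it is a test function depending smoothly on $z$. Hence the difference and all its derivatives are continuous on $K\times B$. In particular, $U_\tau$ is locally integrable and a) holds.

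By (2), the distributions $\theta_{\tau,kl}-\partial_k\bar\partial_l\,N*(\psi\sigma_\tau)$ are harmonic in $B$. They are weakly continuous in $\tau$, and a harmonic function equals its convolution with a radial test function of integral one. So they too are continuous on $K\times B$ with all their derivatives.

Thus the real closed forms
$$\omega_\tau=\theta_\tau-i\partial\bar\partial U_\tau=i\sum\omega_{\tau,kl}\,dz_k\wedge d\bar z_l$$
are smooth, with all derivatives continuous on $K\times T$. Since $\omega_\tau(x+iy)=\omega_{\tau+x}(iy)$ and $K$ is compact, each derivative is $O(1)$. The formula of the Poincaré lemma gives
$$\omega_\tau=i(\partial+\bar\partial)(a_\tau-\bar a_\tau),\qquad a_\tau=\sum_{k,l}z_k\Big(\int_0^1s\,\omega_{\tau,kl}(sz)\,ds\Big)d\bar z_l .$$
Comparing bidegrees, we get $\bar\partial a_\tau=0$. So Proposition 2.1 applies to $a_\tau$ and yields $b_\tau$. The function $v_\tau=b_\tau+\bar b_\tau$ satisfies b), and $i\partial\bar\partial v_\tau=i(\partial a_\tau-\bar\partial\bar a_\tau)=\omega_\tau$. ■

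## 3. The line bundle of an almost periodic divisor

**Proposition 3.1.** *There are an open covering $\{V_\alpha\}$ of $K$ and continuous maps $f^\alpha:V_\alpha\to H(T)\setminus\{0\}$ with $\log|f^\alpha_\tau|=u_\tau$ almost everywhere. If $jt\in V_\alpha$, then $f^\alpha_{jt}$ has the divisor $S_td$.*

□ Let $P$ be the set of pairs $(\tau,f)\in K\times H(T)$ with $\log|f|=u_\tau$ almost everywhere. For a given $\tau$, such a function $f$ is unique up to a constant factor of modulus one.

The set $P$ is closed. Indeed, let a net $(\tau_i,f_i)$ in $P$ converge to $(\tau,f)$. Then $u_{\tau_i}\to u_\tau$ weakly. If $f\equiv0$, then $u_{\tau_i}\to-\infty$ locally uniformly, which is impossible. So the zero set of $f$ has measure zero. Outside it $\log|f_i|\to\log|f|$ locally uniformly, whence $\log|f|=u_\tau$ almost everywhere. Moreover, $|f|\le e^{v_\tau}$ on $P$ because $U_\tau\le0$. By Montel's theorem, $P$ is compact.

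Let $\tau=jt$, and let $g$ be an equation of $S_td$ in a small ball. Then $u_\tau-\log|g|$ is pluriharmonic, so it equals $\operatorname{Re}\varphi$ with $\varphi$ holomorphic. The functions $ge^\varphi$ have modulus $e^{u_\tau}$, so on overlapping balls they differ by constant factors of modulus one. Since $T$ is simply connected, any one of them continues to a function $f\in H(T)$ with divisor $S_td$ and $(\tau,f)\in P$.

The image of the projection $P\to K$ is therefore dense and compact, so it is all of $K$. A continuous surjection of compact Hausdorff spaces is a quotient map. For a point $\alpha\in T$, the continuous function $|f(\alpha)|$ on $P$ depends only on $\tau$, so it is positive on an open set $V_\alpha\subset K$. These sets cover $K$. Over $V_\alpha$, the function $f^\alpha_\tau=f\cdot|f(\alpha)|/f(\alpha)$ also depends only on $\tau$, and hence depends on it continuously. ■

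By a *system of equations* for $d$ at a point $z_0\in T$ we mean an open covering $\{V_\alpha\}$ of $K$, balls $B_\alpha\subset T$ centred at $z_0$, and continuous maps $r^\alpha:V_\alpha\to H(B_\alpha)\setminus\{0\}$ such that $r^\alpha_{jt}$ defines $S_td$ in $B_\alpha$ whenever $jt\in V_\alpha$. By Proposition 1.1, the functions
$$g_{\alpha\beta}(\tau)=(r^\alpha_\tau/r^\beta_\tau)(z_0)$$
are continuous and have no zeros on $V_\alpha\cap V_\beta$. They are the transition functions of a line bundle $\mathbb F_d$ over $K$.

**Theorem 3.1.** *Systems of equations exist at every point. Up to isomorphism, $\mathbb F_d$ depends neither on the system nor on the point, and $\mathbb F_{d+d'}\cong\mathbb F_d\otimes\mathbb F_{d'}$.*

□ The union of two systems at $z_0$ is again a system, so the two give isomorphic bundles. The functions of Proposition 3.1 form a system at every point, and their quotients do not depend on $z$. Finally, the products of equations for $d$ and $d'$ form a system for $d+d'$. ■

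The *Chern class* $c(d)\in H^2(K,\mathbb Z)$ of the divisor is the first Chern class of $\mathbb F_d$.

**Remark.** This is the class defined in [F2, Section 4], denoted there by $c_\Gamma(d)$ for a general $\Gamma$. That definition uses local equations $r_\alpha(\tau,y)$ on $K\times\Omega$ and the transition functions $(r_\alpha/r_\beta)(\tau,y_0)$. For any such equations, the functions $z\mapsto r_\alpha(\tau+x,y)$ form, after refining the covering, a system at $iy_0$ with exactly these transition functions.

## 4. Gaussian averaging and the main theorem

**Proposition 4.1.** *Suppose that $f:K\to H(T)$ is continuous and $\log|f_\tau|=u_\tau$ almost everywhere for all $\tau$. Then there is a continuous equivariant family $F_\tau\in H(T)$ such that $F_\tau$ and $f_\tau$ have the same divisor.*

□ The functions $f_{\tau+t}(z-t)$ and $f_\tau(z)$ have the same divisor when $\tau\in j\mathbb R^m$. By Proposition 1.1, their quotient is continuous and has no zeros on $K\times\mathbb R^m\times T$. It equals $1$ for $t=0$. Since $\mathbb R^m$ is contractible, there is a continuous function $h$, holomorphic in $z$, with
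$$f_{\tau+t}(z-t)=f_\tau(z)\,e^{h(\tau,t,z)},\qquad h(\tau,0,z)=0.\tag{4}$$
We have
$$h(\tau,s+t,z)=h(\tau,s,z)+h(\tau+s,t,z-s),\tag{5}$$
because both sides are continuous logarithms of the same function and vanish for $s=t=0$.

Let us estimate $h$. The family $U_\tau$ is equivariant, so
$$\operatorname{Re}h(\tau,t,z)=v_{\tau+t}(z-t)-v_\tau(z).$$
For $|t|\le1$, the Cauchy–Riemann equations and Proposition 2.2 b) give $\nabla_zh=O(e^{2(|x|+1)^2})$, and $h(\tau,t,0)$ is bounded by compactness. Integrating along $[0,z]$, we get $h=O\big((1+|x|)e^{2(|x|+1)^2}\big)$ for $|t|\le1$. For arbitrary $t$, let $n$ be the least integer greater than $|t|$. By (5),
$$h(\tau,t,z)=\sum_{k=0}^{n-1}h\big(\tau+kt/n,\ t/n,\ z-kt/n\big).$$
Hence $|h(\tau,t,z)|\le Ce^{3|t|^2}$ for all $\tau$ and $t$, when $z$ stays in a compact subset of $T$.

Since $3<\pi$, the integral
$$G_\tau(z)=\int_{\mathbb R^m}h(\tau,t,z)\,e^{-\pi(z-t)^2}dt$$
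converges uniformly on compact subsets of $K\times T$. So $G_\tau$ is a continuous family of holomorphic functions. Recall that $\int_{\mathbb R^m}e^{-\pi(z-t)^2}dt=1$ for every $z\in\mathbb C^m$. Together with (5), this gives
$$G_{\tau+s}(z-s)=\int_{\mathbb R^m}\big[h(\tau,s+t,z)-h(\tau,s,z)\big]e^{-\pi(z-s-t)^2}dt=G_\tau(z)-h(\tau,s,z).$$
By (4), the functions $F_\tau=f_\tau e^{G_\tau}$ satisfy $F_{\tau+s}(z-s)=F_\tau(z)$. ■

We can now prove Favorov's theorem. For $\Gamma=\mathbb R^m$ it is Theorem 4.1 of [F2], and for a general $\Gamma$ it is Theorem 4.3 there.

**Theorem 4.1.** *Let $\Omega\subset\mathbb R^m$ be a convex domain and $\Gamma$ a subgroup of $\mathbb R^m$. The map $d\mapsto c(d)\in H^2(K,\mathbb Z)$ is additive on almost periodic divisors in $T_\Omega$ with spectrum in $\Gamma$. Such a divisor $d$ is the divisor of a function $F\in APH(T_\Omega,\Gamma)$ if and only if $c(d)=0$.*

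□ Additivity follows from Theorem 3.1 and (II).

Let $d$ be the divisor of $F\in APH(T,\Gamma)$, and let $F_\tau$ be the family from (1). No $F_\tau$ vanishes identically, since the orbit of $\tau$ is dense and $F\not\equiv0$. So $F_\tau$ is a system of equations whose covering consists of the single set $K$. Hence $c(d)=0$.

Conversely, let $c(d)=0$. For the system of Proposition 3.1 we have $f^\alpha_\tau=g_{\alpha\beta}(\tau)f^\beta_\tau$ with $|g_{\alpha\beta}|=1$. By (II), $g_{\alpha\beta}=\kappa_\alpha/\kappa_\beta$ for some continuous functions $\kappa_\alpha$ without zeros on $V_\alpha$. Dividing them by their moduli, we may assume that $|\kappa_\alpha|=1$. Then $f_\tau=f^\alpha_\tau/\kappa_\alpha(\tau)$ does not depend on $\alpha$ and satisfies the hypothesis of Proposition 4.1. The function $F=F_{j0}$ given by that proposition has the divisor $d$, and $F\in APH(T,\Gamma)$ by (1). ■

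**Corollary 4.1** ([F2, Corollary 3.1]). *If the restriction of $d$ to a smaller tube domain $T'$ is the divisor of a function from $APH(T',\Gamma)$, then $d$ is the divisor of a function from $APH(T,\Gamma)$.*

□ As above, there is a system of equations with a single set at any point of $T'$. By Theorem 3.1, $c(d)=0$. ■

## 5. Further remarks

The averaging depends on the shifts being real. The orbits are then parallel to $\mathbb R^m$, and the kernel $e^{-\pi z^2}$ decays along them. For the group of all complex shifts of the plane, K. Slutsky, M. Sodin and A. Wennman [SSW] show that an entire function can be assigned to each non-periodic divisor in a Borel equivariant way, but not in a continuous one.

The computation of $c(d)$ for particular divisors and the applications to mappings into projective space are not reconsidered here; for these see [F2, Sections 4–6].
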